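\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\MMS}{MMS}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sep}{sep}
\newcommand{\A}{\mathbf A}

\title{\textbf{Quasi-Polynomial Algorithms for Exact EFX with\\ Share Guarantees and Almost Unenvied Charity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Partial EFX allocations of indivisible goods exist with strong side guarantees: nobody envies the unallocated goods, and everybody receives $2/3$ of her maximin share. Even for additive valuations, the known algorithms for either guarantee take pseudopolynomial time. Faster algorithms have come from weakening EFX, to $(1-\varepsilon)$-EFX or to EFL. We show that exact EFX can be kept at quasi-polynomial cost, for any number of additive agents.

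First, we give a deterministic algorithm that turns any partial EFX allocation into one that is no worse for anybody and in which each agent values the unallocated goods at most $1+\varepsilon$ times her own bundle. The unallocated goods also split into two sets that nobody envies at all. For $n$ agents, $m$ goods, and input length $\ell$, the running time is $m^{O(\varepsilon^{-1}\log(nm))}\poly(\ell)$.

Second, for every fixed $\varepsilon$, we compute in quasi-polynomial time such an allocation that also gives every agent $2/3$ of her AnyPrice share and $1-\varepsilon$ of her residual maximin share.

Both algorithms hide a small random part of the free goods before choosing an improvement. An inverse Littlewood--Offord argument shows that a tiny improvement is then either unlikely or ends near one of quasi-polynomially many fixed numbers. The random choice can be derandomized.
\end{abstract}

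\section{Introduction}

We consider the division of a set $M$ of $m$ indivisible goods among a set $N$ of $n$ agents with nonnegative additive valuations $v_1,\ldots,v_n$. A \emph{partial allocation} $\A=\langle A_1,\ldots,A_n\rangle$ consists of disjoint bundles. The remaining goods form the \emph{free pool} $F$, also called the charity.

\paragraph{Envy-based fairness.}
An allocation is \emph{EFX}~\cite{CKMPSW19} if $v_i(A_i)\ge v_i(A_j\setminus\{g\})$ for all agents $i,j$ and all $g\in A_j$, including goods of value zero. It is \emph{EFL}~\cite{BBMN18} if, for every $i$, each bundle $A_j$ with at least two goods contains a good $g$ with $v_i(A_i)\ge\max\{v_i(g),v_i(A_j\setminus\{g\})\}$. EFX implies EFL.

Whether complete EFX allocations exist for additive valuations is open. The empty allocation is EFX, so a partial EFX allocation is of interest only together with a guarantee on what the agents receive. Chaudhury, Kavitha, Mehlhorn, and Sgouritsa~\cite{CKMS21} proved that there is always one whose pool is envied by nobody and has fewer than $n$ goods. Their algorithm is pseudopolynomial.

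\paragraph{Share-based fairness.}
Shares give a second kind of guarantee. Write $\MMS_q(v;S)$ for the maximum, over all partitions of $S$ into $q$ bundles, of the least bundle value. The \emph{maximin share} (MMS) of agent $i$ is $\mu_i=\MMS_n(v_i;M)$.

\begin{definition}[AnyPrice share~\cite{BEF21}]
The \emph{AnyPrice share} (APS) $\tau_i$ is the minimum, over nonnegative price vectors of total price one, of the largest value $v_i(S)$ of a set $S$ of price at most $1/n$.
\end{definition}

\begin{definition}[Residual maximin share~\cite{F25}]
The \emph{residual maximin share} (RMMS) $\rho_i$ is the largest $t$ with the following property. Whenever $k<n$ disjoint bundles, each worth less than $t$ to $i$, are removed from $M$, the rest can be partitioned into $n-k$ bundles, each worth at least $t$ to $i$.
\end{definition}

These shares satisfy $\rho_i\le\mu_i\le\tau_i$, and $\rho_i$ is at least the minimum EFX share (MXS) of~\cite{CGRSV23}; see~\cite{BEF21,F25}.

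\paragraph{Computing simultaneous guarantees.}
Akrami and Rathi~\cite{AR25} showed that partial EFX is compatible with $2/3$-MMS. They compute exact EFX with $(2/3-\varepsilon)$-MMS in pseudopolynomial time, and reach polynomial time by approximating EFX as well. Feige~\cite{F25} extended the existence result to RMMS and asked for the complexity of finding such an allocation. Most recently, Akrami, Ashuri, and Mehlhorn~\cite{AAM26} gave a polynomial-time algorithm for a complete allocation that is $\frac{2n}{3n-1}$-APS, $(1-\varepsilon)$-MXS, and exactly EFL. For their bound on the number of improvement steps, they replace the EFX step by one tailored to EFL.

The same obstacle appears in each of these works. To preserve EFX, an agent is given an inclusion-minimal envied set, and such a set may be only slightly better than her old bundle. To our knowledge, no subexponential algorithm was known for exact EFX together with either $2/3$-MMS or a pool whose value is within a constant factor of every agent's utility. We give quasi-polynomial algorithms for both.

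\subsection{Main Results}

Valuations are rational, and $\ell$ denotes the binary length of the input.

\begin{theorem}[Exact EFX with an almost unenvied pool]\label{thm:pool}
There is a deterministic algorithm that takes a rational $\varepsilon\in(0,1)$ and a partial EFX allocation $\mathbf B$, possibly empty, and returns a partial EFX allocation $\A$ with a partition $F=F_1\cup F_2$ of its pool. For every agent $i$ we have $v_i(A_i)\ge v_i(B_i)$ and
\begin{equation}\label{eq:pool}
v_i(F)\le(1+\varepsilon)\,v_i(A_i),\qquad
\max\{v_i(F_1),v_i(F_2)\}\le v_i(A_i).
\end{equation}
The running time is $m^{O(\varepsilon^{-1}\log(nm))}\poly(\ell)$.
\end{theorem}

\begin{theorem}[Exact EFX with APS and RMMS guarantees]\label{thm:share}
For every fixed rational $\varepsilon\in(0,1)$, there is a deterministic algorithm that runs in time $m^{O(\log(nm))}\poly(\ell)$ and returns a partial EFX allocation satisfying \eqref{eq:pool} and
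\[
v_i(A_i)\ge\max\Bigl\{\tfrac23\,\tau_i,\ (1-\varepsilon)\rho_i\Bigr\}\qquad(i\in N).
\]
\end{theorem}

\begin{table}[t]
\centering\small
\begin{tabularx}{\linewidth}{@{}lXl@{}}
\toprule
Envy guarantee & Further guarantees & Running time\\
\midrule
EFX, partial~\cite{CKMS21} & pool unenvied, fewer than $n$ free goods & pseudopolynomial\\
EFX, partial~\cite{AR25} & $(2/3-\varepsilon)$-MMS & pseudopolynomial\\
$(1-\varepsilon)$-EFX, partial~\cite{AR25} & $(2/3-\varepsilon)$-MMS & polynomial\\
EFL, complete~\cite{AAM26} & $\frac{2n}{3n-1}$-APS, $(1-\varepsilon)$-MXS & polynomial\\[3pt]
EFX, partial (Theorem~\ref{thm:share}) & $2/3$-APS, $(1-\varepsilon)$-RMMS, pool unenvied up to a factor $1+\varepsilon$ & quasi-polynomial\\
\bottomrule
\end{tabularx}
\caption{Algorithms for any number of additive agents, with $\varepsilon$ fixed.}
\end{table}

In particular, the allocation of Theorem~\ref{thm:share} is $2/3$-MMS and $(1-\varepsilon)$-MXS. It can be turned in polynomial time into a complete EFL allocation with the same share guarantees~\cite{F25}.

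The loss in RMMS cannot be avoided unless NP has quasi-polynomial algorithms. For two agents RMMS equals MMS~\cite{F25}, so an exact RMMS allocation for two identical agents decides \textsc{Partition}.

Our results do not recover the whole existence theorem of~\cite{CKMS21}. The pool as a whole may be envied by the factor $1+\varepsilon$, and we do not bound the number of goods in it. We also do not reach polynomial time.

\subsection{Technical overview}

\paragraph{Improvements can be tiny.}
Consider one agent and three copies of each of the values $1,2,4,\ldots,2^{k-1}$. By taking minimal envied sets from the pool, she can pass through all the utilities $0,1,\ldots,2^k-1$, while the pool stays worth at least twice her bundle. With one agent it is easy to choose better sets. With many agents, a set that helps one of them a lot may have a proper subset that another agent envies by a tiny margin. That agent then has to be served instead.

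\paragraph{Tiny improvements are unlikely or structured.}
We hide each free good independently with a small probability $\delta$. Fix an agent, a set $W$ of goods, a scale $\Delta$, and $r=O(\delta^{-1}\log(nm))$. There are two possibilities.
\begin{enumerate}
\item Some $r$ goods of $W$ have subset sums that are pairwise at least $\Delta$ apart. Then the visible value of $W$ is very unlikely to exceed her utility by a positive amount of at most $\Delta$.
\item No such goods exist. Then every subset sum of $W$ is within $m\Delta$ of a small integer combination of fewer than $r$ values.
\end{enumerate}
At the scale where the first possibility ends, both conclusions hold. Hence her gain is likely to be at least $1/m$ times the distance from her new utility to one of $m^{O(r)}$ \emph{anchors}. The anchors depend only on her valuation, and each accounts for only polynomially many such gains.

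\paragraph{Controlling the choice of the set.}
The new bundle is chosen after the sample is seen, so it is not itself a random set. We take an envied subset of the sample of \emph{minimum cardinality}. It can be chosen as a prefix of the sample in its recipient's order of preference. There are only $nm$ such prefixes, and a union bound covers them all.

\paragraph{Adding share guarantees.}
We insert this step into the lone-divider procedure of~\cite{AR25,F25}, using the epochs and descending thresholds of~\cite{AAM26}. The divider's bundles must now survive the sampling. For RMMS this costs a factor $1-\varepsilon$. For $2/3$-APS it costs nothing: we protect at most four goods of each bundle from the sampling and show that the other goods have constant slack.

\paragraph{Organization.}
Section~\ref{sec:long} develops the improvement step, and Section~\ref{sec:pool} proves Theorem~\ref{thm:pool}. Section~\ref{sec:dividers} constructs the two dividers, and Section~\ref{sec:share} proves Theorem~\ref{thm:share}. The derandomization is in Appendix~\ref{app:avoid}.

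\subsection{Further related work}

\emph{Computing EFX.}
For two identical submodular agents, a complete EFX allocation requires exponentially many value queries~\cite{PR20}, and finding one is PLS-complete~\cite{GHH23}. With budget constraints, EFX with charity is NP-hard already for one agent~\cite{HMZ26}. For additive valuations, Caragiannis, Gravin, and Huang~\cite{CGH19} compute in polynomial time a partial EFX allocation with a constant fraction of the optimal Nash welfare. Their guarantee does not bound the value of the pool.

\emph{Bounding the number of improvements.}
Our starting point is the fixed-breakpoint bound of~\cite{AAM26}, which shows that every EFL repair crosses one of $O(m^4)$ numbers, each built from at most two item values. Our anchors are built from logarithmically many values, and they need only be approached. Utilities are also discretized in~\cite{EFR26}, for the weaker notion of envy-freeness up to a random good. Smoothed analyses of local search~\cite{ER17,ABPW17} use anti-concentration to exclude tiny improvements, but they perturb the input. Our bounds hold for every input.

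\emph{Tools.}
Choosing a most envious agent goes back to~\cite{CKMS21}, and the minimum-cardinality form is also used in~\cite{AR25}. Lemma~\ref{lem:dichotomy} is an approximate version of the standard dissociated-set argument in inverse Littlewood--Offord theory; see Tao and Vu~\cite{TV09}. The derandomization rounds distributions to their quantiles, in the spirit of deterministic approximate counting for knapsack~\cite{SVV12}.

\section{Preliminaries}

After scaling each valuation, all values are integers. Put $U=\max_i v_i(M)$, and assume $m\ge2$ and $U\ge1$. Throughout,
\[
\delta=\varepsilon/10,\qquad r=\lceil1/\delta\rceil\cdot\lceil\log_2(4nm)\rceil,
\qquad\text{so that}\qquad(1-\delta)^r\le\frac1{4nm}.
\]
A \emph{sample} of a set $T$ keeps each good of $T$ independently with probability $1-\delta$. For each agent $i$, fix an ordering of $M$ by nonincreasing $v_i$, and let $L_{ij}$ be the set of its first $j$ goods.

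\paragraph{Wanted and critical sets.}
At all times, each agent $i$ has an integer \emph{level} $\theta_i\ge0$. She \emph{wants} a set $S$ if $v_i(S)>\theta_i$. A set is \emph{wanted} if some agent wants it. It is \emph{critical} if it is wanted and none of its proper subsets is. When $\theta_i=v_i(A_i)$ for all $i$, the allocation is EFX exactly when no proper subset of any $A_j$ is wanted.

\paragraph{Known results.}
We use two algorithms from the literature.

\begin{lemma}[Envy-free matching~\cite{AS22,AAM26}]\label{lem:matching}
Consider a bipartite graph between $q\ge1$ agents and $q$ bundles in which every bundle has a neighbor. In polynomial time, one can find a nonempty matching such that every neighbor of a matched bundle is matched.
\end{lemma}

\begin{lemma}[Approximate maximin partitions~\cite{W97}]\label{lem:ptas}
For every fixed $\delta>0$, given an additive valuation $v$, a set $S$, and an integer $q$, one can find in polynomial time a partition of $S$ into $q$ bundles, each of value at least $(1-\delta)\MMS_q(v;S)$.
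\end{lemma}

\section{Long improvements from subsampling}\label{sec:long}

This section defines a kind of improvement that can occur only quasi-polynomially often, and then shows how to find one.

\subsection{Anchors and long increases}

\begin{definition}[Long increase]
An \emph{anchor} of agent $i$ is a number $\sum_{g\in D}c_gv_i(g)$, where $D\subseteq M$, $|D|\le r+3$, and the $c_g$ are integers with $|c_g|\le m$. For integers $0\le a<b\le U$, the increase from $a$ to $b$ is \emph{long} for $i$ if some anchor $z$ of $i$ satisfies
\[
|b-z|\le m(b-a).
\]
\end{definition}

Each agent has at most $(m(2m+1))^{r+3}=m^{O(r)}$ anchors. They are used only in the analysis.

\begin{lemma}[Few long increases]\label{lem:few}
If the utility of an agent never decreases, then it makes at most $m^{O(r)}\log(mU)$ long increases.
\end{lemma}

\begin{proof}
Charge each long increase to an anchor that witnesses it, and fix an anchor $z$. The intervals $(a,b]$ of the increases are disjoint, so at most two increases satisfy $a\le z\le b$. Every other increase charged to $z$ lies strictly on one side of $z$ and satisfies $1\le|b-z|\le mU$.

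If $b<z$, then
\[
z-a=(z-b)+(b-a)\ge(1+1/m)(z-b).
\]
So the distance to $z$ shrinks by a factor of at least $1+1/m$. If $a>z$, then
\[
b-z\ge(a-z)+(b-z)/m\ge(1+1/m)(a-z).
\]
So the distance to $z$, which is at least one, grows by at least that factor. Because the utility is monotone, each case occurs $O(m\log(mU))$ times. Summing over the anchors proves the lemma.
\end{proof}

\subsection{The resolution of a set}

For a set $D$ of goods, let
\[
\sep_i(D)=\min\bigl\{|v_i(X)-v_i(Y)|:X,Y\subseteq D,\ X\ne Y\bigr\},
\]
with $\sep_i(\varnothing)=\infty$. Removing goods from $D$ cannot decrease this number. The \emph{resolution} of a set $W$ for agent $i$ is
\[
\Delta_i(W)=\max\{\sep_i(D):D\subseteq W,\ |D|=r\},
\]
and it is $0$ if $|W|<r$. It can be computed by enumeration in time $m^{O(r)}\poly(\ell)$.

\begin{lemma}[Two properties of the resolution]\label{lem:dichotomy}
Let $W\subseteq M$ and $\Delta=\Delta_i(W)$.
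\begin{enumerate}
\item[(a)] If $R$ is a sample of $W$, then $\Pr[x<v_i(R)\le x+\Delta]\le(1-\delta)^r$ for every real $x$. The same holds with $W\setminus R$ in place of $R$.
\item[(b)] For every $S\subseteq W$ and every $K\subseteq M\setminus W$ with $|K|\le4$, the number $v_i(K\cup S)$ is within $m\Delta$ of an anchor of $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The event is empty if $\Delta=0$. Otherwise choose $D\subseteq W$ with $|D|=r$ and $\sep_i(D)=\Delta$, and condition on $R\setminus D$. Two numbers in $(x,x+\Delta]$ differ by less than $\Delta$. Hence at most one outcome of $R\cap D$ puts $v_i(R)$ in this interval. Since $\delta\le1/2$, each outcome has probability at most $(1-\delta)^r$. The argument for $W\setminus R$ is identical.

(b) Let $D\subseteq W$ be inclusion-maximal subject to $\sep_i(D)>\Delta$. Then $|D|<r$, since otherwise an $r$-element subset of $D$ would contradict the definition of $\Delta$.

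Consider $g\in W\setminus D$. By maximality, there are distinct sets $X,Y\subseteq D\cup\{g\}$ with $|v_i(X)-v_i(Y)|\le\Delta$. After deleting common elements, we may assume that they are disjoint. One of them contains $g$, because $\sep_i(D)>\Delta$; say $g\in X$. Then $v_i(g)$ is within $\Delta$ of $v_i(Y)-v_i(X\setminus\{g\})$. This is a combination of the values in $D$ with coefficients in $\{-1,0,1\}$. A good of $D$ is trivially such a combination.

Summing over $g\in S$ shows that $v_i(S)$ is within $m\Delta$ of a combination of the values in $D$ with integer coefficients of absolute value at most $m$. Adding the goods of $K$ with coefficient one gives an anchor, since $|D\cup K|\le r+3$.
\end{proof}

\subsection{Clean subsets}

Fix the levels. A \emph{pair} $(K,T)$ consists of disjoint sets of goods with $|K|\le4$. We call $K$ the \emph{core} and $T$ the \emph{tail}. Only the tail will be sampled.

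\begin{definition}[Clean subset]
A set $R\subseteq T$ is \emph{clean} for $(K,T)$ if there are no $i\in N$ and $j\in[m]$ with
\begin{equation}\label{eq:tie}
\theta_i<v_i\bigl((K\cup R)\cap L_{ij}\bigr)\le\theta_i+\Delta_i(T\cap L_{ij}).
\end{equation}
\end{definition}

\begin{lemma}[Extracting a long improvement]\label{lem:extract}
Suppose that $R$ is clean for $(K,T)$ and that $K\cup R$ is wanted. In polynomial time, one can find a critical set $S\subseteq K\cup R$ and an agent $b$ who wants $S$, such that the increase from $\theta_b$ to $v_b(S)$ is long for $b$.
\end{lemma}

\begin{proof}
Put $Q=K\cup R$. Let $k$ be the minimum cardinality of a wanted subset of $Q$, and let $b$ be an agent who wants a $k$-element subset. Then $b$ also wants the set $S$ of the first $k$ goods of $Q$ in her order. Thus $k$, $b$, and $S$ can be found by scanning the $n$ orders. The set $S$ is critical by the choice of $k$.

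We have $S=Q\cap L_{bj}$ for some $j$. Put $W=T\cap L_{bj}$. Since $v_b(S)>\theta_b$ and \eqref{eq:tie} does not hold,
\[
v_b(S)-\theta_b>\Delta_b(W).
\]
The set $S$ consists of a subset of $W$ and at most four goods of $K$. By Lemma~\ref{lem:dichotomy}(b), $v_b(S)$ is within $m\Delta_b(W)<m(v_b(S)-\theta_b)$ of an anchor of $b$.
\end{proof}

To find clean subsets deterministically, we use the following lemma. Its proof is deferred to Appendix~\ref{app:avoid}.

\begin{lemma}[Avoiding interval events]\label{lem:avoid}
Let $R$ be a sample of $T\subseteq M$. Suppose we are given $s$ events of the form $x<\sum_{g\in R}a_g\le y$, each with its own integer data, whose probabilities sum to at most $3/4$. Then a set $R\subseteq T$ for which none of the events occurs can be found deterministically in time polynomial in the encoding length of the events and of $\delta$.
\end{lemma}

\begin{lemma}[Finding clean subsets]\label{lem:clean}
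Each of the following tasks can be solved deterministically in time $m^{O(r)}\poly(\ell)$.
\begin{enumerate}
\item[(a)] Given a pair $(K,T)$ and an agent $d$ with
\begin{equation}\label{eq:robust}
v_d(K)+(1-2\delta)\,v_d(T)>\theta_d,
\end{equation}
find a clean $R\subseteq T$ such that $d$ wants $K\cup R$.
\item[(b)] Given a set $T$, partition it into two sets that are both clean for $(\varnothing,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compute the $nm$ resolutions $\Delta_i(T\cap L_{ij})$, and let $R$ be a sample of $T$. For fixed $i$ and $j$, the middle term of \eqref{eq:tie} is a constant plus the value of a sample of $T\cap L_{ij}$. By Lemma~\ref{lem:dichotomy}(a), this event has probability at most $1/(4nm)$. The $nm$ events together therefore have total probability at most $1/4$.

For (a), add the event $v_d(K\cup R)\le\theta_d$. By \eqref{eq:robust}, it implies $v_d(T\setminus R)>2\delta\,v_d(T)$. The left side has expectation $\delta\,v_d(T)$, so Markov's inequality bounds the probability by $1/2$. (It is zero if $v_d(T)=0$.) The total is at most $3/4$.

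For (b), add instead the $nm$ events \eqref{eq:tie} with $T\setminus R$ in place of $R$. The total is at most $1/2$.

Each of these events says that an integer linear function of the sample lies in a given interval. Hence Lemma~\ref{lem:avoid} applies.
\end{proof}

\section{Shrinking the pool}\label{sec:pool}

In this section, each agent's level is her current utility.

\begin{algorithm}[h]
\caption{$\mathsf{ShrinkPool}(\mathbf B)$}\label{alg:pool}
\begin{algorithmic}[1]
\State $\A\gets\mathbf B$
\Loop
\State Let $F$ be the pool, and set $\theta_i\gets v_i(A_i)$ for all $i$
\If{some agent $d$ has $v_d(F)>(1+\varepsilon)\theta_d$}
\State Find a wanted set $R$ that is clean for $(\varnothing,F)$, by Lemma~\ref{lem:clean}(a)
\Else
\State Partition $F$ into clean sets $F_1,F_2$, by Lemma~\ref{lem:clean}(b)
\State \textbf{if} neither set is wanted \textbf{then return} $(\A,F_1,F_2)$
\State Let $R$ be a wanted set among $F_1,F_2$
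\EndIf
\State Obtain $(S,b)$ from $R$ by Lemma~\ref{lem:extract}
\State Return $A_b$ to the pool and set $A_b\gets S$
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:pool}]
Run Algorithm~\ref{alg:pool}. In the first branch,
\[
(1-2\delta)\,v_d(F)>(1-\varepsilon/5)(1+\varepsilon)\,\theta_d\ge\theta_d,
\]
so \eqref{eq:robust} holds and the step is well defined.

An iteration that does not return raises the level of $b$ and leaves all other levels unchanged. Sets that were not wanted therefore remain so. The new bundle $S$ is critical, so none of its proper subsets is wanted. Hence the allocation stays EFX, and no utility decreases. When the algorithm returns, both inequalities in \eqref{eq:pool} have just been checked.

Every iteration but the last makes a long increase. By Lemma~\ref{lem:few}, there are at most $n\,m^{O(r)}\log(mU)$ iterations. Each takes time $m^{O(r)}\poly(\ell)$, and $r=O(\varepsilon^{-1}\log(nm))$.
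\end{proof}

\section{Two dividers that survive sampling}\label{sec:dividers}

From now on, $\varepsilon$ is fixed. Throughout this section, we consider one agent with valuation $v$, AnyPrice share $\tau$, and residual maximin share $\rho$, together with a rational threshold $t>0$. Suppose that $k<n$ disjoint bundles, each of value less than $t$, have been removed from $M$. Let $F$ be the set of remaining goods, and put $q=n-k$.

A \emph{robust division} is a family of $q$ pairs $(K_j,T_j)$, all of whose cores and tails are disjoint subsets of $F$, such that
\begin{equation}\label{eq:division}
v(K_j)+(1-2\delta)\,v(T_j)\ge t\qquad(j\in[q]).
\end{equation}
Each of our two dividers either finds a robust division or certifies that $t$ can safely be lowered.

\subsection{A divider for RMMS}

\begin{lemma}[RMMS divider]\label{lem:rmms}
A polynomial-time algorithm either returns a robust division or fails, and it fails only if $t\ge(1-3\delta)\rho$.
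\end{lemma}

\begin{proof}
Partition $F$ into $q$ bundles by Lemma~\ref{lem:ptas}. Use them as tails with empty cores, and fail if \eqref{eq:division} is violated.

Suppose that $t<(1-3\delta)\rho$. Then all removed bundles are worth less than $\rho$, so $\MMS_q(v;F)\ge\rho$ by the definition of RMMS. Each tail therefore satisfies
\[
(1-2\delta)\,v(T_j)\ge(1-2\delta)(1-\delta)\rho\ge(1-3\delta)\rho>t.\qedhere
\]
\end{proof}

\subsection{A divider for APS}

The factor $2/3$ for residual partitions is known for MMS~\cite{KPW18} and for APS~\cite{AAM26}. We classify the goods as in~\cite{AAM26}. The new point is that the same factor allows constant slack on all but four goods of each bundle.

\begin{lemma}[APS divider]\label{lem:aps}
A polynomial-time algorithm either returns a robust division or fails, and it fails only if
\[
\frac23\,\tau\le\Bigl(1-\frac1{9n}\Bigr)t.
\]
\end{lemma}

\begin{proof}
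Scale the valuation so that $t=1$. Call a good \emph{high} if its value is at least $1$, \emph{medium} if its value lies in $[1/2,1)$, and \emph{small} otherwise. A small good is \emph{tiny} if its value is below $1/4$. A removed bundle contains no high good and at most one medium good.

\paragraph{The algorithm.}
Let $F$ contain $h$ high and $s$ medium goods, and put $p=q-h$. A single high good, or a couple of medium goods, is a core that satisfies \eqref{eq:division} with an empty tail. So we are done if $p\le0$ or $s\ge2p$.

Otherwise put $a=\max\{0,s-p\}<p$. Use the $h$ high goods as singletons, and group the $2a$ least valuable medium goods into $a$ couples. Open $p-a\ge1$ bags, and put the remaining medium goods into distinct bags. If $a>0$, there are exactly $p-a$ such goods. If $a=0$, there are at most $p$.

The tiny goods of a bag form its tail $T$, and its other goods form its core $K$. Fill the bags one after another, using the small goods of $F$ in nonincreasing order of value. Close a bag as soon as
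\[
v(K)+\tfrac45\,v(T)\ge1.
\]
A core consists of goods of value at least $1/4$ and is worth less than $1$ before its last good is added. Hence $|K|\le4$. Since $1-2\delta\ge4/5$, we obtain a robust division if all bags close. Otherwise the algorithm fails.

\paragraph{Values of the bags.}
A bag that is not closed has value below $5/4$. A closed bag has value below $3/2$, for the following reason. If its last good is tiny, its value is below $5/4+1/4$. If not, it contains no tiny good, and its value is below $1+1/2$.

Suppose that the algorithm fails. Then all small goods have been used, and $M$ is partitioned into $n$ \emph{groups}: the $k$ removed bundles, the $h$ singletons, the $a$ couples, and the $p-a$ bags. At least one bag is not closed. We construct nonnegative additive weights $w$ with two properties.
\begin{enumerate}
\item[(i)] Every group has weight at most $1$, and a bag that is not closed has weight at most $5/6$.
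\item[(ii)] If $\kappa>0$ and $w(S)\le1-\kappa$, then $v(S)\le3/2-\kappa$.
\end{enumerate}
High goods always receive weight $1$, so a set as in (ii) contains none.

\paragraph{Case 1: no good in a couple is worth more than $3/4$.}
Put $w(g)=\frac23v(g)$ for all goods that are not high. Every group other than a high singleton has value at most $3/2$, and a bag that is not closed has value below $5/4$. This gives (i). For (ii), we have $v(S)\le\frac32(1-\kappa)\le\frac32-\kappa$.

\paragraph{Case 2: the most valuable good in a couple has value $y\in(3/4,1)$.}
Now $a>0$, so every bag contains exactly one medium good, of value at least $y$. Put $\sigma=1/(3-2y)$. Then $2/3<\sigma<1$ and $\sigma(3/2-y)=1/2$. Define
\[
w(g)=\begin{cases}
\frac12+\sigma\max\{0,v(g)-y\}&\text{if $g$ is medium},\\
\sigma\,v(g)&\text{if $g$ is small}.
\end{cases}
\]
A set $S$ that consists of one medium good of value $x$ and any number of small goods satisfies
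\begin{equation}\label{eq:weight}
w(S)=\tfrac12+\sigma\bigl(v(S)-\min\{x,y\}\bigr)\ \ge\ 1-\sigma\bigl(\tfrac32-v(S)\bigr),
\end{equation}
and the inequality is an equality when $x\ge y$.

We check (i). Couples have weight $1$. By the equality case of \eqref{eq:weight}, every bag has weight below $1$, and a bag that is not closed has weight below $1-\sigma/4<5/6$. A removed bundle without a medium good has weight below $\sigma<1$. A removed bundle with a medium good has weight below $\frac12+\frac\sigma2<1$, by \eqref{eq:weight} and $\min\{x,y\}\ge1/2$.

We check (ii). Since $w(S)<1$, the set $S$ contains at most one medium good. If it contains none, then $v(S)=w(S)/\sigma\le\frac32(1-\kappa)$. If it contains one, then \eqref{eq:weight} gives $\frac32-v(S)\ge\kappa/\sigma\ge\kappa$.

\paragraph{The price certificate.}
By (i), $w(M)\le n-1/6$. If $w(M)=0$, then all values are zero and $\tau=0$. Otherwise use the prices $w(g)/w(M)$. A set of price at most $1/n$ has weight at most $1-1/(6n)$. By (ii), its value is at most $3/2-1/(6n)$. Hence $\frac23\tau\le1-1/(9n)$.
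\end{proof}

\section{Exact EFX with share guarantees}\label{sec:share}

\subsection{Allocation at fixed thresholds}

Fix rational thresholds $t_i\ge0$. An \emph{epoch} maintains a set $H$ of assigned agents with bundles $A_i$. The levels are
\[
\theta_i=v_i(A_i)\quad(i\in H),\qquad\theta_i=\lceil t_i\rceil-1\quad(i\notin H).
\]
Agents with threshold zero are assigned from the start, so all levels are nonnegative. Because values are integers, an unassigned agent $i$ wants a set exactly when it is worth at least $t_i$ to her.

\begin{algorithm}[h]
\caption{$\mathsf{Epoch}(t)$}\label{alg:epoch}
\begin{algorithmic}[1]
\State $A_i\gets\varnothing$ for all $i$; \ $H\gets\{i:t_i=0\}$
\While{$H\ne N$}
\State Choose $d\notin H$; let $F$ be the pool and $q\gets n-|H|$
\State Run the dividers of Lemmas~\ref{lem:rmms} and~\ref{lem:aps} on $(v_d,F,q,t_d)$
\State \textbf{if} both fail \textbf{then return} $\mathsf{Failure}(d)$
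\State Let $(K_j,T_j)_{j\in[q]}$ be a robust division that one of them found
\State For each $j$, obtain $(S_j,b_j)$ from $(K_j,T_j)$ by Lemmas~\ref{lem:clean}(a) and~\ref{lem:extract}
\If{some $S_j$ is wanted by no unassigned agent} \Comment{repair}
\State For one such $j$, return $A_{b_j}$ to the pool and set $A_{b_j}\gets S_j$
\Else \Comment{admission}
\State Join each unassigned agent to the sets $S_j$ that she wants
\State Allocate the matching of Lemma~\ref{lem:matching}, and add its agents to $H$
\EndIf
\EndWhile
\State \Return $\mathsf{Success}(\A)$
\end{algorithmic}
\end{algorithm}

\begin{proposition}[Outcome of an epoch]\label{prop:epoch}
An epoch takes time $m^{O(r)}\poly(\ell')$, where $\ell'$ is the length of the input including the thresholds. If it succeeds, then $\A$ is EFX and $v_i(A_i)\ge t_i$ for all $i$. If it fails on agent $d$, then
\begin{equation}\label{eq:fail}
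t_d\ge(1-3\delta)\rho_d\qquad\text{and}\qquad\Bigl(1-\frac1{9n}\Bigr)t_d\ge\frac23\,\tau_d.
\end{equation}
\end{proposition}

\begin{proof}
We maintain three invariants, all of which hold initially.
\begin{enumerate}
\item[(I1)] Every $i\in H$ has $v_i(A_i)\ge t_i$.
\item[(I2)] No unassigned agent wants an assigned bundle.
\item[(I3)] No agent wants a proper subset of an assigned bundle.
\end{enumerate}
By (I2), each of the $|H|<n$ assigned bundles is worth less than $t_d$ to the divider $d$. Thus Lemmas~\ref{lem:rmms} and~\ref{lem:aps} apply, and together they give \eqref{eq:fail} upon failure. If a robust division is found, then \eqref{eq:division} and $t_d>\theta_d$ imply \eqref{eq:robust} for each pair. So the sets $S_j$ exist. They are disjoint critical subsets of the pool.

In a repair, $b_j$ wants $S_j$ and is therefore assigned. Her utility increases, which preserves (I1). The test that triggers the repair preserves (I2).

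In an admission, every $S_j$ has a neighbor, so Lemma~\ref{lem:matching} applies. Each matched agent receives a set that she wants, which gives (I1). No agent who stays unassigned wants a matched set, which gives (I2).

In both kinds of round, no level decreases, and every newly allocated bundle is critical. This preserves (I3). Upon success, all levels are utilities, so (I3) says that $\A$ is EFX.

There are at most $n$ admissions. Each repair is a long increase for its recipient, and utilities never decrease within an epoch. By Lemma~\ref{lem:few}, there are at most $n\,m^{O(r)}\log(mU)$ repairs. Each round takes time $m^{O(r)}\poly(\ell')$.
\end{proof}

\subsection{Lowering the thresholds}

\begin{proof}[Proof of Theorem~\ref{thm:share}]
Put $\gamma=\min\{\delta,1/(9n)\}$, and start with $t_i=v_i(M)$ for all $i$. Run $\mathsf{Epoch}(t)$. If it fails on $d$, replace $t_d$ by $(1-\gamma)t_d$. If the new value is below $1/2$, replace it by $0$. Then start a new epoch from the empty allocation.

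We claim that at all times
\begin{equation}\label{eq:threshold}
t_i\ge\max\Bigl\{\tfrac23\,\tau_i,\ (1-\varepsilon)\rho_i\Bigr\}\qquad(i\in N).
\end{equation}
This holds initially. After a failure on $d$, the inequalities \eqref{eq:fail} give
\[
(1-\gamma)t_d\ge\tfrac23\,\tau_d,\qquad
(1-\gamma)t_d\ge(1-\delta)(1-3\delta)\rho_d\ge(1-\varepsilon)\rho_d.
\]
If moreover $(1-\gamma)t_d<1/2$, then $\tau_d<1$. The share $\tau_d$ is the value of a set and hence an integer. So $\tau_d=0$, and $\rho_d=0$ as well. Setting $t_d=0$ therefore preserves \eqref{eq:threshold}.

An agent with threshold zero is never a divider. Hence each agent causes $O(\gamma^{-1}\log(2U))$ failures. The number of epochs and the encoding lengths of the thresholds are thus polynomial in $\ell$.

By Proposition~\ref{prop:epoch} and \eqref{eq:threshold}, the last epoch returns a partial EFX allocation with the required share guarantees. Apply Theorem~\ref{thm:pool} to it. This establishes \eqref{eq:pool}, preserves EFX, and lowers no utility. Since $\varepsilon$ is fixed, $r=O(\log(nm))$, and the total time is $m^{O(\log(nm))}\poly(\ell)$.
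\end{proof}

\section{Conclusion}

For additive valuations, exact EFX can be combined in quasi-polynomial time with $2/3$-APS, $(1-\varepsilon)$-RMMS, and a pool that is unenvied up to a factor $1+\varepsilon$. The only slack that the method needs lies in the goods being offered, and none is taken from the envy comparisons between agents.

Three questions remain. First, can the running time be made polynomial? The logarithm in our exponent comes from the union bound over the $nm$ prefixes. Second, can the whole pool be made exactly unenvied in subexponential time? When the pool is envied only barely, hiding some of its goods may remove the envy, so our step does not apply. Third, can the same guarantees be reached in subexponential time with fewer than $n$ free goods?

\appendix
\section{Deferred proof from Section~\ref{sec:long}}\label{app:avoid}

\begin{proof}[Proof of Lemma~\ref{lem:avoid}]
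Discard the events with $x\ge y$, which never occur. We may assume $s\ge1$. Put $J=17sm^2$.

\paragraph{Step 1: estimating a distribution function.}
Let $Y$ be a constant plus a sum of at most $m$ independent variables, each taking at most two integer values. We approximate the distribution function of $Y$ within $m/J$ at every point.

Maintain the uniform distribution on a list of $J$ integers, all initially equal to the constant. To process a variable, convolve the current distribution with it. The result has at most $2J$ atoms; let $G$ be its distribution function. Replace the list by the quantiles
\[
\min\{z:G(z)\ge k/J\},\qquad k=1,\ldots,J.
\]
The new distribution function is $\lfloor JG(z)\rfloor/J$, which differs from $G$ by at most $1/J$. Convolving two distributions with the same variable cannot increase the maximum difference of their distribution functions. The errors therefore add up to at most $m/J$. Every list entry is the constant plus a sum of input values, so the computation takes polynomial time.

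\paragraph{Step 2: fixing the goods one at a time.}
Suppose that membership in $R$ has been decided for some goods. Let $\Phi$ be the conditional expected number of events that occur. Each conditional probability is a difference of two values of a distribution function of the kind in Step~1. Hence we can estimate $\Phi$ within $\eta=2sm/J$.

For the next good, estimate $\Phi$ under both decisions, and take the decision with the smaller estimate. The current value of $\Phi$ is a weighted average of the two true values, so $\Phi$ increases by at most $2\eta$. After all goods have been decided,
\[
\Phi\le\frac34+2m\eta=\frac34+\frac4{17}<1.
\]
At this point $\Phi$ is the number of events that occur, so it is zero.
\end{proof}

\end{document}
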